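# A short proof of the Shanmugalingam–Xie rigidity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shanmugalingam and Xie proved that if $A$ is a non-scalar diagonal matrix with positive entries, then every quasisymmetry of the boundary of $\mathbb R^n\rtimes_A\mathbb R$ fixes a distinguished point and is bilipschitz on its complement. We give a short, self-contained proof. Fubini's theorem shows that the last coordinate of the map does not depend on the first variable. The fixed point and the bilipschitz bound both follow directly from this fact.

## 1. Introduction

Let $A=\operatorname{diag}(\alpha_1I_{n_1},\dots,\alpha_rI_{n_r})$ be an $n\times n$ matrix with $0<\alpha_1<\dots<\alpha_r$ and $r\ge2$. Give $G_A=\mathbb R^n\rtimes_A\mathbb R$ the left-invariant metric $|e^{-tA}dx|^2+dt^2$. This metric is negatively curved, and $\partial G_A=\mathbb R^n\cup\{\infty\}$, where the geodesic $t\mapsto(x,t)$ runs from $x$ to $\infty$. The point $\infty$ is called $\xi_0$ in [SX].

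A *visual metric* is a metric $d$ on $\partial G_A$ with $d(\xi,\zeta)\asymp e^{-\varepsilon(\xi|\zeta)_o}$ for some $\varepsilon>0$ and $o\in G_A$. Here $(\cdot|\cdot)_o$ is the Gromov product, and $\asymp$ means equality up to a uniformly bounded factor. The *parabolic visual metric* on $\mathbb R^n=\mathbb R^{n_1}\times\dots\times\mathbb R^{n_r}$ is
$$D(x,y)=\|x-y\|,\qquad \|x\|=\max_i|x_i|^{\alpha_1/\alpha_i}.$$

Let $\eta$ be a homeomorphism of $[0,\infty)$. A homeomorphism $F$ of a metric space is an *$\eta$-quasisymmetry* if
$$\frac{d(Fp,Fq)}{d(Fp,Fz)}\le\eta\Big(\frac{d(p,q)}{d(p,z)}\Big)$$
for all distinct $p,q,z$. Its inverse is then a quasisymmetry with the function $t\mapsto1/\eta^{-1}(1/t)$.

**Theorem** ([SX, Theorem 1.1]). *Let $d$ be a visual metric on $\partial G_A$. Every quasisymmetry $F$ of $(\partial G_A,d)$ fixes $\infty$ and restricts to a bilipschitz homeomorphism of $(\mathbb R^n,D)$.*

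### Previous proofs

The proofs I know have two stages.

The first stage shows that $F$ fixes $\infty$ and permutes the leaves $\mathbb R^{n_1}\times\{y\}$. It goes back to Pansu [P] and to unpublished work of Kleiner. In [SX] it is deduced from Tyson's theorem on the quasi-invariance of modulus [T]. Xie [X1, X2] uses Kleiner's $Q$-variation, defined through packings by quasi-balls, and treats non-diagonal matrices as well. Carrasco Piaggio [C] uses Orlicz cohomology and treats all Heintze groups not of Carnot type.

The second stage shows that a leaf-preserving quasisymmetry is bilipschitz. In [SX] this uses the induced map on the space of leaves, almost everywhere differentiability of Euclidean quasisymmetries, and induction on $r$. Le Donne and Xie [LX, §3] found an elementary and much more general argument; see [KOR, KMX] for variants. After showing that parallel leaves stay parallel, they treat in turn distant points of one leaf, all points of one leaf, the comparison of different leaves, and arbitrary points.

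The simplest existing proof I know therefore combines $Q$-variation with [LX], and uses [SX, §5] to pass between $d$ and $D$.

### What is new

The theorem is known; the contribution is a simpler proof. We never prove or use that $F$ permutes the leaves. We work with one direction and one real-valued function, whatever $r$ and the $n_i$ may be.

* Lemma 1 replaces modulus, packings and cohomology by one application of Fubini's theorem.
* Lemma 2 replaces the whole second stage. Its key step, the sliding inequality (4), compares an arbitrary increment of the map with increments along a line. This compares the stretch of every pair of points with a single number, the stretch at infinity.
* Lemma 3 replaces the general theory of parabolic visual metrics by a direct computation.

Several ideas are inherited. Playing volume against the oscillation of a coordinate is the length–area principle used by Pansu and Kleiner. Recognizing constant functions from integral bounds on their differences is classical; see [B]. Subdividing a segment and then arguing symmetrically with the inverse map is done in [LX]. Following a line to $\infty$ to obtain the fixed point appears in [X1, §3]. The last step of our proof verifies a special case of Väisälä's theorem that quasisymmetric maps are quasimöbius [V].

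None of these papers' results is assumed. Beyond the setting above and basic properties of the Gromov product, we use only Fubini's theorem and Hölder's inequality.

## 2. The last coordinate does not depend on the first variable

Let $e$ and $e'$ be the first and last standard basis vectors of $\mathbb R^n$, and let $\pi:\mathbb R^n\to\mathbb R$ be the last coordinate. Put
$$a=\alpha_r/\alpha_1,\qquad Q=\sum_i n_i\alpha_i/\alpha_1,\qquad\text{so that}\quad 1<a<Q.$$
Write $B(x,\rho)$ for the open $D$-ball and $\operatorname{vol}$ for Lebesgue measure. The metric $D$ has the usual topology and the usual bounded sets. For some constant $\omega>0$,
$$\|te\|=|t|,\qquad \|\rho^ae'\|=\rho,\qquad |\pi(x)|\le\|x\|^a,\qquad \operatorname{vol}B(x,\rho)=\omega\rho^Q. \tag{1}$$

Let $H\ge1$. A homeomorphism $f:U\to V$ between open subsets of $\mathbb R^n$ is *weakly $H$-quasisymmetric* if, for all $p,q,z\in U$,
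$$\|q-p\|\le\|z-p\|\quad\Longrightarrow\quad\|f(q)-f(p)\|\le H\|f(z)-f(p)\|. \tag{W}$$
This condition is automatic when $p,q,z$ are not distinct.

**Lemma 1.** *If $f:U\to V$ is weakly $H$-quasisymmetric, then $u=\pi\circ f$ is constant on every segment $[p_0,p_0+Le]\subset U$.*

*Proof.* Shrinking $U$ around the segment, we may assume that $V$ is bounded. Fix a closed ball $K\subset U$ and put $\rho_t(p)=\|f(p+te)-f(p)\|$. By uniform continuity, if $t\neq0$ is small enough, then for every $p\in K$ the number $\rho_t(p)$ is defined and $B(f(p),\rho_t(p)/H)\subset V$. Consider the set
$$\{(p,y)\in K\times V:\ \|f^{-1}(y)-p\|<|t|\}.$$
Its slice at a fixed $p$ contains $B(f(p),\rho_t(p)/H)$, by (W) with $q=p+te$ and $z=f^{-1}(y)$. Its slice at a fixed $y$ lies in a ball of radius $|t|$. Fubini's theorem and (1) give
$$\int_K\rho_t(p)^Q\,dp\le H^Q\operatorname{vol}(V)\,|t|^Q.$$
Since $1<a<Q$, Hölder's inequality and (1) yield
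$$\int_K|u(p+te)-u(p)|\,dp\le\int_K\rho_t(p)^a\,dp=O(|t|^a)=o(|t|). \tag{2}$$

Now let $K_0$ be a closed ball about $p_0$, so small that $K_0+se\subset U$ for all $s\in[0,L]$. By (2) with $K=K_0+se$, the mean of $u$ over $K_0+se$ has derivative zero at every $s\in[0,L]$. It is therefore independent of $s$. Letting $K_0$ shrink to $p_0$ gives $u(p_0+se)=u(p_0)$. ∎

## 3. The bilipschitz bound

**Lemma 2.** *Let $f$ be a homeomorphism of $\mathbb R^n$. Suppose that $f$ is weakly $H$-quasisymmetric and $f^{-1}$ is weakly $H'$-quasisymmetric. Then there is $\lambda\in(0,\infty)$ such that*
$$\frac{\lambda}{H^{3}}\le\frac{\|f(q)-f(p)\|}{\|q-p\|}\le (H')^3\lambda\qquad\text{for all }p\ne q. \tag{3}$$

*Proof.* Fix $p\neq q$, and put $t=\|q-p\|$ and $T=\|f(q)-f(p)\|$. We claim that
$$\|f(p'+te)-f(p')\|\le H^2T\qquad\text{for every }p'\in p+\mathbb Re. \tag{4}$$
Take any $\rho>HT$. Since $f$ is onto, there is a vector $v$ with $f(p'+v)=f(p')+\rho^ae'$. Slide the pair $(p',p'+v)$ in the direction $e$ to the pair $(p,p+v)$. By Lemma 1 this does not change the values of $u=\pi\circ f$, so
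$$u(p+v)-u(p)=u(p'+v)-u(p')=\rho^a.$$
Hence $\|f(p+v)-f(p)\|\ge\rho>HT$ by (1), and (W) at $p$ forces $\|v\|>t$. Now (W) at $p'$ gives
$$\|f(p'+te)-f(p')\|\le H\|f(p'+v)-f(p')\|=H\rho.$$
Letting $\rho\downarrow HT$ proves (4).

For $z\ne p$, put $N=\lceil\|z-p\|/t\rceil$. By (W), the triangle inequality and (4),
$$\|f(z)-f(p)\|\le H\|f(p+Nte)-f(p)\|\le H^3NT.$$
Divide by $\|z\|$ and let $z\to\infty$. Since $N/\|z\|\to1/t$, we obtain
$$\lambda:=\limsup_{z\to\infty}\frac{\|f(z)\|}{\|z\|}\le H^3\,\frac Tt.$$
As $f$ is a homeomorphism of $\mathbb R^n$, we have $z\to\infty$ if and only if $f(z)\to\infty$. The same argument, applied to $f^{-1}$ and the points $f(p),f(q)$, therefore gives
$$\lambda':=\limsup_{z\to\infty}\frac{\|z\|}{\|f(z)\|}\le (H')^3\,\frac tT.$$
The numbers $\lambda,\lambda'$ are finite and do not depend on $p,q$. They are upper limits of reciprocal quantities, so $\lambda\lambda'\ge1$. Thus both are positive, and
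$$\lambda/H^3\le T/t\le (H')^3/\lambda'\le (H')^3\lambda.\qquad ∎$$

## 4. The visual metric in coordinates

Put $\langle x\rangle=\max\{1,\|x\|\}$. The following standard estimate is the analogue of the formula for the chordal metric on the Riemann sphere.

**Lemma 3.** *Let $d$ be a visual metric with parameter $\varepsilon$, and let $\beta=\varepsilon/\alpha_1$. For $x,y\in\mathbb R^n$,*
$$d(x,y)\asymp\Big(\frac{\|x-y\|}{\langle x\rangle\langle y\rangle}\Big)^{\beta},\qquad d(x,\infty)\asymp\langle x\rangle^{-\beta}. \tag{5}$$

*Proof.* For points $P=(x,s)$ and $P'=(y,t)$ of $G_A$, put
$$m=m(P,P')=\max\{s,\ t,\ \alpha_1^{-1}\log\|x-y\|\}.$$
We first show that
$$\operatorname{dist}(P,P')=2m-s-t+O(1). \tag{6}$$
For the upper bound, go vertically up to height $m$, straight across, and vertically down. The crossing has length $|e^{-mA}(x-y)|\le\sqrt r$.

For the lower bound, take a unit-speed path of length $L$ from $P$ to $P'$, and put $h=(L+s+t)/2$. Then $h\ge\max\{s,t\}$. At time $\tau$ the height of the path is at most
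$$\min\{s+\tau,\ t+L-\tau\}=h-|\tau-(h-s)|.$$
At height $k$, its $\mathbb R^{n_i}$-component has Euclidean speed at most $e^{\alpha_ik}$. Integrating gives $|x_i-y_i|\le(2/\alpha_i)e^{\alpha_ih}$ for every $i$. Thus $m\le h+O(1)$, which proves (6).

Changing the base point changes Gromov products by a bounded amount, so we may take $o=(0,0)$. By (6),
$$(P|P')_o=m(o,P)+m(o,P')-m(P,P')+O(1).$$
Up to a bounded error, the Gromov product of two boundary points can be computed along any sequences converging to them [BH, III.H.3.17]. For $x\neq y$, let $s\to-\infty$, and let either $t\to-\infty$ or $t\to+\infty$. This gives, respectively,
$$\alpha_1(x|y)_o=\log\frac{\langle x\rangle\langle y\rangle}{\|x-y\|}+O(1),\qquad \alpha_1(x|\infty)_o=\log\langle x\rangle+O(1).$$
Exponentiating proves (5). ∎

In particular, $(\partial G_A,d)$ is the one-point compactification of $\mathbb R^n$, and $d\asymp D^\beta$ on each bounded subset of $\mathbb R^n$.

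## 5. Proof of the Theorem

Let $F$ be an $\eta$-quasisymmetry of $(\partial G_A,d)$.

**The map $F$ fixes $\infty$.** Suppose instead that $F(\infty)\in\mathbb R^n$, and put $\Omega=\mathbb R^n\setminus\{F^{-1}(\infty)\}$. If $U$ is open with compact closure in $\Omega$, then $d\asymp D^\beta$ on both $U$ and $F(U)$, so $F|_U$ is weakly quasisymmetric. By Lemma 1, $\pi\circ F$ is constant on every line $p+\mathbb Re$ contained in $\Omega$.

Every such line tends to $\infty$, so the constant is always $\pi(F(\infty))$. The union of these lines is dense in $\Omega$. Hence the nonempty open set $F(\Omega)$ lies in a hyperplane, a contradiction.

**The map $F$ is bilipschitz on $(\mathbb R^n,D)$.** By Lemma 2, it suffices to check (W) on $\mathbb R^n$ for $F$ and $F^{-1}$. Both are quasisymmetries fixing $\infty$, so we need only treat $F$. For distinct $p,q,z\in\mathbb R^n$, (5) gives
$$R(p,q,z):=\frac{d(p,q)\,d(z,\infty)}{d(p,z)\,d(q,\infty)}\asymp\Big(\frac{\|q-p\|}{\|z-p\|}\Big)^\beta.$$
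It is therefore enough to show, for $M\geq1$, that
$$R(p,q,z)\le M\quad\Longrightarrow\quad R(Fp,Fq,Fz)\le\eta(3M)^2. \tag{7}$$

The four distances in $R(p,q,z)$ are the sides of the quadrilateral $p,q,\infty,z$. Call those in the numerator $b\le b'$ and those in the denominator $c\le c'$, so that $bb'\le Mcc'$.

* We have $b^2\le M(c')^2$, so $b\le Mc'$ and $b'\le b+c+c'\le3Mc'$.
* We also have $b\le3Mc$. This is clear if $b\le c$. Otherwise $c'\le b+b'+c\le3b'$, so $b\le Mcc'/b'\le3Mc$.

Each side in the numerator shares a vertex with each side in the denominator. So quasisymmetry applies to the two ratios $b/c$ and $b'/c'$, and bounds each corresponding image ratio by $\eta(3M)$. Multiplying gives (7) and completes the proof. ∎

## 6. Two remarks

**The constant.** An $\eta$-quasisymmetry of $(\mathbb R^n,D)$ satisfies the hypotheses of Lemma 2 with $H=\eta(1)$ and $H'=1/\eta^{-1}(1)$. By (3), it multiplies all distances by a common constant, up to the factor
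$$\big(\eta(1)/\eta^{-1}(1)\big)^{3/2}.$$
This recovers the quantitative statement [SX, Theorem 4.1], with the exponent $3/2$ in place of $2r+2$. That some bound independent of $r$ holds also follows from [LX].

**The visual metric.** Since $F$ is bilipschitz for $D$, we have $\langle F(x)\rangle\asymp\langle x\rangle$. By (5), $F$ is therefore also bilipschitz on the whole sphere $(\partial G_A,d)$.
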